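# Short proofs of the Karagulyan–Melkumyan theorems on wavelet-type series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karagulyan and Melkumyan determined the Weyl multipliers for unconditional and rearranged almost everywhere convergence of wavelet-type series. We give short, self-contained proofs of their results. For divergence, we sort the functions by one real number each and integrate a variable partial sum. For the $\sqrt{\log N}$ inequality, we expand a square and separate near scales from far scales. That inequality is false in the generality in which it was printed. We give counterexamples and prove a corrected form that suffices for all its stated consequences.

## 1. Introduction

### Setting

Logarithms are to base 2, and functions and coefficients are real. Let $X$ be the closure in $\mathbb R$ of an interval $(A,B)$, possibly unbounded. Call $n\in\mathbb Z$ a *level* if $2^{-n}\le B-A$. We consider measurable functions $\phi_{n,j}$ vanishing off $X$, indexed by levels $n$ and integers $j$ with $j2^{-n}\in(A,B]$. For $X=[0,1]$ this means $n\ge0$ and $1\le j\le2^n$.

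Fix $c,\alpha,\beta>0$ and put $\xi(x)=(1+|x|)^{-1-\beta}$. We use two hypotheses:

$$|\phi_{n,j}(x)|\le c\,2^{n/2}\xi(2^nx-j),\tag{S}$$

$$\|\phi_{n,j}\|_2=1,\qquad |\phi_{n,j}(x)-\phi_{n,j}(y)|\le c\,2^{n/2}(2^n|x-y|)^\alpha\quad(x,y\in X,\ |x-y|\le2^{-n}).\tag{H}$$

Every normalized wavelet-type system in the sense of [KM] satisfies both. The definition in [KM] also requires mean zero and a stronger Hölder condition, which we do not need. The letter $C$ denotes constants depending only on $c,\alpha,\beta$.

Let $w$ be positive and nondecreasing.

- It is a *UC-multiplier* for a sequence $(\phi_k)$ if $\sum a_k^2w(k)<\infty$ implies that every rearrangement of $\sum a_k\phi_k$ converges a.e.
- It is an *RC-multiplier* for a system if $\sum a_k^2w(k)<\infty$ implies a.e. convergence of $\sum a_k\psi_k$ for every sequence $(\psi_k)$ of members of the system with distinct indices.

### Previous results

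For the Haar system, Ul'yanov [U1, U2] proved that $w$ is a UC-multiplier exactly when

$$\sum_k\frac1{k\,w(k)}<\infty,\tag{1}$$

and that $\log k$ is the optimal RC-multiplier. Gevorkyan [G1, G2, G3] obtained criterion (1) for the Franklin, Ciesielski and Strömberg systems. Golovan [Go] proved the equivalence of absolute and unconditional a.e. convergence for series in the dilates and translates of one compactly supported function. Kamont and Karagulyan [KK] showed that $\log k$ is an RC-multiplier for orthonormal wavelet-type systems, and even for non-overlapping polynomials in them. Their proof uses the Chang–Wilson–Wolff inequality.

Karagulyan and Melkumyan [KM] established criterion (1) and the optimality of $\log k$ for general wavelet-type systems. Their paper contains two substantial arguments.

- The divergence theorem [KM, Theorem 1.3] rests on seven lemmas. The functions are truncated, a sparse subsystem is fitted to shifted dyadic grids to form a tree system, and the tree is reordered. The truncation errors are then controlled, and a density argument gives divergence a.e.
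- The $\sqrt{\log N}$ inequality [KM, Theorem 1.1] rests on five lemmas, built around an iterated stopping-time decomposition.

### Statements

The first theorem is [KM, Theorem 1.3], without monotonicity of $w$ and with unbounded divergence in the conclusion.

**Theorem 1.** *Let $X=[0,1]$ and assume (S) and (H). If $w(n)>0$ and $\sum_{n\ge0}1/w(n)=\infty$, then there are coefficients with $\sum a_{n,j}^2w(n)<\infty$ such that some rearrangement of $\sum a_{n,j}\phi_{n,j}$ has unbounded partial sums a.e. on $[0,1]$.*

For $\Phi\in L^2(\mathbb R)$ put $\Phi_{m,l}(x)=2^{m/2}\Phi(2^mx-l)$. Let $K_N(\Phi)$ be the least constant such that

$$\Big\|\sum_{k=1}^Nc_k\Phi_{m_k,l_k}\Big\|_2\le K_N(\Phi)\Big(\sum_{k=1}^Nc_k^2\Big)^{1/2}$$

for all $c_k$ and all distinct pairs $(m_k,l_k)\in\mathbb Z^2$.

Theorem 1.1 of [KM] asserts this inequality, for positive $c_k$ and every $\Phi\in L^1\cap L^2$, with a constant multiple of $\|\Phi\|_1\sqrt{\log N}$ in place of $K_N(\Phi)$. **That statement is false**, even if the constant may depend on $\Phi$; see Section 5. To correct it, we use the norms of Jia and Micchelli [JM]:

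$$[\Phi]_p=\Big\|\sum_{l\in\mathbb Z}|\Phi(\cdot-l)|\Big\|_{L^p(0,1)}.$$

They are nondecreasing in $p$, and $\|\Phi\|_p\le[\Phi]_p$, with equality for $p=1$. We write $p'$ for the conjugate exponent.

**Theorem 2.** *Let $2<p\le\infty$, $\theta=\frac12-\frac1p$ and $[\Phi]_p<\infty$. Then for all $N\ge1$,*

$$K_N(\Phi)^2\le\Big(2+\frac2\theta\log N\Big)[\Phi]_p[\Phi]_{p'}.$$

*In particular, $K_N(\Phi)^2\le(2+4\log N)\,[\Phi]_\infty\|\Phi\|_1$.*

If $\Phi$ is constant on each interval $[l,l+1)$, then $[\Phi]_\infty=\|\Phi\|_1$. We then get the printed inequality for $N\ge2$, with constant $\sqrt6$. This is the case actually treated in [KM], and it contains their main Lemma 2.5.

In Section 5 we show that the printed inequality holds, with constant 3, for every $\Phi$ in Theorem 2 once $N\ge N_0(\Phi)$. We also show that the range $p>2$ is sharp.

The remaining results of [KM] are their Theorem 1.2 and Corollaries 1.1 and 1.2. They are contained in the next theorem.

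**Theorem 3.** *Assume (S).*

*(a) If $w(n)>0$, $\sum_n1/w(n)<\infty$ (summed over levels) and $\sum a_{n,j}^2w(n)<\infty$, then $\sum|a_{n,j}\phi_{n,j}|$ belongs to $L^2(\mathbb R)$, so it is finite a.e.*

*(b) Let $X=[0,1]$, assume (H), and put $\phi_{2^n+j}=\phi_{n,j}$. A positive nondecreasing $w$ is a UC-multiplier for $(\phi_k)$ if and only if (1) holds.*

*(c) If the system is orthonormal, then $\log k$ is an RC-multiplier.*

*(d) Assume (H). If $w$ is positive and nondecreasing and $\liminf w(k)/\log k=0$, then $w$ is not an RC-multiplier. The series witnessing this can be chosen to have unbounded partial sums a.e. on $X$.*

### What is new

The main contribution is the pair of proofs in Sections 2 and 3, together with the correction of the inequality. The proofs use only Hölder's inequality and basic integration theory, and no result is quoted from [KM]. Part (d) is obtained directly and without orthogonality, whereas [KM] deduces it for orthonormal systems and $w(k)=o(\log k)$ from a theorem of Poleshchuk.

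Sorting Haar functions by the midpoints of their supports goes back to Nikishin and Ul'yanov [NU]. Karagulyan [K] extended this to tree systems; see also [LMP, Section 2]. Those arguments control the signs of the terms at each point, which requires nested supports. We control only the *integral* of a variable partial sum, and this requires no nesting. The deductions of Theorem 3(a)–(c) are standard and are included for completeness.

## 2. Divergence

We first attach a *cut point* $t_{n,j}$ to each function.

**Lemma 4.** *Assume (S) and (H). There are points $t_{n,j}$ and multiples $u_{n,j}=\lambda_{n,j}\phi_{n,j}$ such that*

$$|\lambda_{n,j}|\le C2^{-n/2},\qquad\int_{t_{n,j}}^\infty u_{n,j}=2^{-n}.$$

*Proof.* Write $\phi=\phi_{n,j}$. By (S),

$$1=\|\phi\|_2^2\le\|\phi\|_1\|\phi\|_\infty\le c\|\xi\|_1\,2^{-n/2}\|\phi\|_\infty .$$

Hence $|\phi(x_0)|\ge\eta2^{n/2}$ for some $x_0\in X$, where $\eta=(2c\|\xi\|_1)^{-1}$.

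Fix $\rho\in(0,1]$ with $c\rho^\alpha\le\eta/2$, and take an interval $[y,z]\subset X$ of length $\rho2^{-n}$ containing $x_0$. By (H), $|\phi-\phi(x_0)|\le\frac12\eta2^{n/2}$ on this interval. Therefore

$$\Big|\int_y^\infty\phi-\int_z^\infty\phi\Big|=\Big|\int_y^z\phi\Big|\ge\tfrac12\eta\rho\,2^{-n/2}.$$

Choose $t_{n,j}\in\{y,z\}$ with $\big|\int_{t_{n,j}}^\infty\phi\big|\ge\frac14\eta\rho\,2^{-n/2}$, and put $\lambda_{n,j}=2^{-n}\big/\int_{t_{n,j}}^\infty\phi$. ∎

Sorting by cut points produces divergence.

**Proposition 5.** *Assume (S) and (H), and let $J\subset(A,B]$ be a bounded interval. Let $Q_1,Q_2,\dots$ be disjoint finite sets of nonnegative levels, and let $b_n\ge0$ satisfy $\sigma_s:=\sum_{n\in Q_s}b_n\to\infty$. Let $T_s$ be the list of the functions*

$$b_nu_{n,j}\qquad(n\in Q_s,\ j2^{-n}\in J),$$

*in nondecreasing order of $t_{n,j}$. If a series of measurable functions contains each $T_s$ as a run of consecutive terms, then its partial sums $S_k$ are unbounded a.e. on $J$.*

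*Proof.* Put

$$v_{n,j}=u_{n,j}\mathbf 1_{[t_{n,j},\infty)},\qquad g_n=\sum_{j:\,j2^{-n}\in J}v_{n,j}.$$

Then $\int v_{n,j}=2^{-n}$ and $|v_{n,j}(x)|\le C\xi(2^nx-j)$. In particular $|g_n|\le C$. We claim that

$$\lim_{n\to\infty}\int fg_n=\int_Jf\qquad\text{for all }f\in L^1(\mathbb R).\tag{2}$$

Since $|g_n|\le C$, it suffices to take $f$ continuous with compact support. Let $\omega$ be its modulus of continuity. By dominated convergence,

$$\Big|\int fv_{n,j}-2^{-n}f(j2^{-n})\Big|\le C2^{-n}\int\omega(2^{-n}|y|)\,\xi(y)\,dy=o(2^{-n}),$$

uniformly in $j$. Summing over the $O(2^n)$ values of $j$ shows that $\int fg_n$ differs by $o(1)$ from a Riemann sum for $\int_Jf$. This proves (2).

Now let $G_s=\sum_{n\in Q_s}b_ng_n$. For each $x$, the number $G_s(x)$ is the sum at $x$ of those terms of $T_s$ with $t_{n,j}\le x$. These terms form an initial segment of $T_s$. So **$G_s(x)$ is a difference of two partial sums of the series at $x$.**

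Fix $R>0$ and let $E=\{x\in J:\sup_k|S_k(x)|\le R\}$. Then $|G_s|\le2R$ on $E$. Also $G_s/\sigma_s$ is a convex combination of the $g_n$ with $n\in Q_s$, and $\min Q_s\to\infty$. Thus (2) with $f=\mathbf 1_E$ gives

$$|E|=\lim_{s\to\infty}\frac1{\sigma_s}\int_EG_s\le\lim_{s\to\infty}\frac{2R|J|}{\sigma_s}=0 .$$

Since $R$ is arbitrary, the proposition follows. ∎

**Proof of Theorem 1.** Split $\{0,1,2,\dots\}$ into consecutive finite blocks $Q_s$ with $W_s:=\sum_{n\in Q_s}1/w(n)\ge s^4$. For $n\in Q_s$ put

$$b_n=\frac{s}{W_s\,w(n)},\qquad a_{n,j}=b_n\lambda_{n,j}.$$

Then $\sigma_s=s$, and

$$\sum_{n,j}a_{n,j}^2w(n)\le C\sum_nb_n^2w(n)=C\sum_s\frac{s^2}{W_s}<\infty .$$

Take $J=(0,1]$. The concatenation $T_1,T_2,\dots$ is a rearrangement of $\sum a_{n,j}\phi_{n,j}$, and Proposition 5 applies to it. ∎

*Remark.* Hypothesis (H) was used only to prove Lemma 4. For the Haar system the conclusion of that lemma holds with the midpoints as cut points, so the same proof covers Ul'yanov's original case.

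## 3. The $\sqrt{\log N}$ inequality

**Proof of Theorem 2.** Put $D=[\Phi]_p[\Phi]_{p'}$ and $P(x)=\sum_l|\Phi(x-l)|$.

*One scale.* By Cauchy–Schwarz,

$$\Big|\sum_ld_l\Phi(x-l)\Big|^2\le P(x)\sum_ld_l^2\,|\Phi(x-l)|.$$

Since $P$ is 1-periodic, $\int_{\mathbb R}P(x)|\Phi(x-l)|\,dx=\int_0^1P^2$, which is at most $D$ by Hölder's inequality. Integrating and rescaling, we get

$$\Big\|\sum_ld_l\Phi_{m,l}\Big\|_2^2\le D\sum_ld_l^2\qquad(m\in\mathbb Z).\tag{3}$$

*Two scales.* For $m\le m'$, Hölder's inequality gives

$$|\langle\Phi_{m,l},\Phi_{m',l'}\rangle|\le\|\Phi_{m,l}\|_p\|\Phi_{m',l'}\|_{p'}=2^{-\theta(m'-m)}\|\Phi\|_p\|\Phi\|_{p'}\le2^{-\theta(m'-m)}D.\tag{4}$$

*The sum.* Let $F_m=\sum_{k:\,m_k=m}c_k\Phi_{m_k,l_k}$ and $L=\theta^{-1}\log N$. By (4), two functions whose scales differ by more than $L$ have inner product at most $D/N$ in absolute value. Hence

$$\begin{aligned}
\Big\|\sum_mF_m\Big\|_2^2
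&\le\sum_{|m-m'|\le L}\|F_m\|_2\|F_{m'}\|_2+\frac DN\Big(\sum_{k=1}^N|c_k|\Big)^2\\
&\le(2L+1)\sum_m\|F_m\|_2^2+D\sum_kc_k^2\\
&\le(2L+2)\,D\sum_kc_k^2,
\end{aligned}$$

where the last step is (3). ∎

## 4. Weyl multipliers: proof of Theorem 3

Condition (S) says that $|\phi_{n,j}|\le c\,\xi_{n,j}$. Since $[\xi]_\infty<\infty$, both (3) and Theorem 2 apply to $\Phi=\xi$.

**(a)** By (3) and Cauchy–Schwarz,

$$\Big\|\sum_{n,j}|a_{n,j}\phi_{n,j}|\Big\|_2\le C\sum_n\Big(\sum_ja_{n,j}^2\Big)^{1/2}\le C\Big(\sum_n\frac1{w(n)}\Big)^{1/2}\Big(\sum_{n,j}a_{n,j}^2w(n)\Big)^{1/2}<\infty .$$

**(b)** By Cauchy condensation, (1) is equivalent to $\sum_n1/w(2^n)<\infty$. For $k=2^n+j$ we have $w(2^n)\le w(k)\le w(2^{n+1})$. If (1) holds, apply (a) with the weight $w(2^n)$. If (1) fails, apply Theorem 1 with the weight $w(2^{n+1})$.

**(c)** Let $(\psi_k)$ be distinct members of the system, and suppose $\sum a_k^2\log k<\infty$. Let $S_k$ be the partial sums of $\sum a_k\psi_k$, and let $f$ be their $L^2$ limit. Put $H_r=\sum_{2^r<k\le2^{r+1}}|a_k\psi_k|$. By orthonormality and Theorem 2,

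$$\sum_{r\ge0}\big(\|f-S_{2^r}\|_2^2+\|H_r\|_2^2\big)\le\sum_{r\ge0}\Big(\sum_{k>2^r}a_k^2+C(r+1)\sum_{2^r<k\le2^{r+1}}a_k^2\Big)\le C\sum_ka_k^2\log k<\infty .$$

Hence $|f-S_{2^r}|+H_r\to0$ a.e. This quantity dominates $|f-S_k|$ for $2^r<k\le2^{r+1}$, so $S_k\to f$ a.e.

**(d)** Cover $(A,B)$ by at most countably many intervals $(y,z]\subset(A,B]$ of length at most 1. Let $J_1,J_2,\dots$ list each of them infinitely often.

By monotonicity, $\liminf_Mw(4^M)/M=0$. So we can choose levels $M_s\ge1$ with

$$M_{s+1}\ge2M_s,\qquad w(4^{M_s})\le s^{-4}M_s .$$

Put $Q_s=\{M_s,\dots,2M_s-1\}$ and $b_n=s/M_s$ for $n\in Q_s$, so that $\sigma_s=s$. Form $T_s$ as in Proposition 5, using the interval $J_s$. Write the concatenation $T_1,T_2,\dots$ as $\sum a_k\psi_k$, where the $\psi_k$ are members of the system with distinct indices.

Level $n$ contributes at most $2^n$ terms, and the squares of their coefficients sum to at most $Cb_n^2$. The terms of $T_s$ therefore occupy positions $k<4^{M_s}$, and

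$$\sum_ka_k^2w(k)\le C\sum_sw(4^{M_s})\frac{s^2}{M_s}\le C\sum_ss^{-2}<\infty .$$

For each interval $J$ of the cover, apply Proposition 5 to the lists $T_s$ with $J_s=J$. It follows that the partial sums are unbounded a.e. on $X$. ∎

## 5. The printed form of the inequality

Nothing above depends on this section. It shows why [KM, Theorem 1.1] needs correcting and how much of it remains true.

**Example 1: the constant is not uniform in $\Phi$.** Let $\Phi=\varepsilon^{-1}\mathbf 1_{[0,\varepsilon)}$ with $0<\varepsilon<1$. Then $\|\Phi\|_1=1$, but

$$\Big\|\sum_{l=1}^N\Phi_{0,l}\Big\|_2=\varepsilon^{-1/2}\sqrt N .$$

Letting $\varepsilon\to0$ contradicts the printed inequality for every fixed $N$.

The error in [KM] is in the passage from step functions with steps of length $2^{-r}$ to those with steps of length 1. The $L^2$-normalized dilation that does this multiplies $\|\Phi\|_1$ by $2^{r/2}$. With that factor restored, the estimate is contained in Theorem 2, because $[\Phi]_\infty\le2^r\|\Phi\|_1$ for such step functions when $r\ge0$.

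**Example 2: the growth rate fails for $p=2$.** The functions $e_i=2^{i/2}\mathbf 1_{[2^{-i},2^{1-i})}$, $i\ge1$, are orthonormal. Let $\Phi=\sum_{i\ge1}i^{-2/3}e_i$. This function lies in $L^2$ and is supported in $[0,1]$, so $\|\Phi\|_1\le[\Phi]_2<\infty$.

We have $\Phi_{m,0}=\sum_ii^{-2/3}e_{i+m}$ for $m\ge1$. For $N<k\le2N$, the coefficient of $e_k$ in $\sum_{m=1}^N\Phi_{m,0}$ is therefore at least $N(2N)^{-2/3}$. Hence

$$\Big\|\sum_{m=1}^N\Phi_{m,0}\Big\|_2\ge2^{-2/3}N^{1/3}\sqrt N ,$$

and $K_N(\Phi)$ is not $O(\sqrt{\log N})$.

Once these two obstructions are excluded, the printed inequality holds.

**Proposition 6.** *If $[\Phi]_p<\infty$ for some $p>2$, then $K_N(\Phi)\le3\|\Phi\|_1\sqrt{\log N}$ for all sufficiently large $N$.*

*Proof.* We may assume $p<\infty$ and $\Phi\ne0$. For $r\ge0$ let $\mathbb E_r$ denote averaging over the dyadic intervals of length $2^{-r}$. It is a contraction for $[\cdot]_p$, since $\sum_l|\mathbb E_r\Phi(\cdot-l)|\le\mathbb E_rP$, with $P$ as in Section 3.

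Compactly supported dyadic step functions are dense for $[\cdot]_p$. Indeed, truncations to bounded intervals converge by dominated convergence, and on a bounded interval the norm is equivalent to the $L^p$ norm. It follows that $[\Phi-\mathbb E_r\Phi]_p\to0$.

Fix $r\ge1$ and write

$$\Phi=\mathbb E_0\Phi+\Psi+(\Phi-\mathbb E_r\Phi),\qquad\Psi=\mathbb E_r\Phi-\mathbb E_0\Phi .$$

Form the sums $F_m$ of Section 3 with $\Psi$ in place of $\Phi$. Each $F_m$ is constant on dyadic intervals of length $2^{-m-r}$ and has mean zero on those of length $2^{-m}$. So $F_m\perp F_{m'}$ when $|m-m'|\ge r$, and (3) shows that $K_N(\Psi)$ is bounded in $N$.

The quantity $K_N$ is subadditive, and $[\mathbb E_0\Phi]_\infty\le\|\Phi\|_1$. Applying Theorem 2 to the first piece with exponent $\infty$, and to the third with exponent $p$, gives

$$\limsup_{N\to\infty}\frac{K_N(\Phi)}{\sqrt{\log N}}\le2\|\Phi\|_1+\sqrt{2/\theta}\,[\Phi-\mathbb E_r\Phi]_p .$$

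Letting $r\to\infty$ completes the proof. ∎
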